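\documentclass[a4paper,11pt,oneside]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\usepackage{enumitem}
\setlist[enumerate,1]{label=\textup{(\roman*)},ref=\roman*,leftmargin=2.5em,topsep=2pt,noitemsep}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\kk}{\Bbbk}
\newcommand{\m}{\mathfrak m}
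\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\fa}{\mathfrak a}

\title[Gorenstein and nearly Gorenstein products]{Gorenstein and Nearly Gorenstein Rings\\Defined by Products of Ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Huneke showed that in an unramified regular local ring, an ideal of height at least two defining a Gorenstein ring is not a product of two proper ideals. We prove this for all regular local rings $(S,\m)$ of mixed characteristic $p$ with $p\notin\m^3$, and for several classes with arbitrarily deep ramification. Artinian nearly Gorenstein rings behave in the opposite way. In dimension at least three, the canonical trace ideal of $S/IJ$ is exactly $I/IJ$ for every $\m$-primary ideal $I$ and every sufficiently deep parameter ideal $J$. We also determine the $\m$-primary Gorenstein ideals $J\subseteq\m^2$ for which $S/\m J$ is nearly Gorenstein. Finally, we prove an upper bound of Brian\c{c}on--Skoda type for canonical trace ideals of products and powers, valid in every regular local ring.
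\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Throughout, $(S,\m,\kk)$ is a regular local ring of dimension $n$, and $p$ is the characteristic of $\kk$. We call $S$ \emph{unramified} if it contains a field or $p\notin\m^2$. A \emph{parameter ideal} is an $\m$-primary ideal with $n$ generators. We write $\ell$ for length and $\overline I$ for the integral closure of $I$. If $R=S/K$ is Cohen--Macaulay, then $\tau(K)\subseteq S$ denotes the preimage of the canonical trace ideal $\tr_R(\omega_R)=\sum_{\varphi\in\Hom_R(\omega_R,R)}\varphi(\omega_R)$. Thus $R$ is Gorenstein if and only if $\tau(K)=S$, and $R$ is \emph{nearly Gorenstein} if $\tau(K)\supseteq\m$ (see \cite[Lemma~2.1 and Definition~2.2]{HHS}).

By a theorem of Huneke~\cite[Theorem~2]{Huneke}, if $S$ is unramified, then no product of two proper ideals of height at least two defines a Gorenstein ring. His proof rests on the positivity of a partial Euler characteristic, which is a theorem about unramified rings. For graded ideals in polynomial rings, Miyashita~\cite[Theorem~A]{Miyashita} showed that the conclusion persists when the quotient is only Cohen--Macaulay and \emph{generically Gorenstein}, that is, Gorenstein at its minimal primes. In dimension three no hypothesis on ramification is needed, because products are Golod by the work of Limbu and Vraciu~\cite[Theorem~6.3]{LV}. Our first result treats ramified rings of any dimension.

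\begin{maintheorem}\label{thm:gorenstein}
Suppose that $S$ contains a field or that $p\notin\m^3$. Let $K\subsetneq S$ be an ideal of height at least two such that $S/K$ is Cohen--Macaulay and generically Gorenstein. Then $K$ is not a product of two proper ideals.
\end{maintheorem}

The new observation is that the length inequality underlying Huneke's theorem survives reduction modulo one arbitrary element. We apply it to the different of a double cover of an unramified ring. For $\m$-primary ideals the same observation handles rings such as $\mathbb Z_p[[x_1,\ldots,x_n]]/(p-g)$ with $g=x_1^e+\cdots+x_n^e$ or $g=x_1^{e_1}\cdots x_n^{e_n}$. It handles every regular local ring when one factor is not contained in $\m^2$ (Theorem~\ref{thm:artinian}).

Miyashita~\cite{Miyashita} studied the corresponding problem for nearly Gorenstein rings. He showed that in positive dimension such rings are defined by products only in trivial cases, and he found Artinian exceptions in two variables \cite[Corollary~2.2 and Example~2.4]{Miyashita}. Our second result shows that in three or more variables the Artinian exceptions are plentiful. In fact every $\m$-primary ideal occurs as the canonical trace of a product.

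\begin{maintheorem}\label{thm:exact}
Let $n\geq3$, let $I$ be an $\m$-primary ideal, and let $\q\subseteq I$ be a parameter ideal. Then $\tau(IJ)=I$ for every parameter ideal $J\subseteq I\q$. In particular, $S/\m J$ is nearly Gorenstein for every parameter ideal $J\subseteq\m^2$.
\end{maintheorem}

Theorem~\ref{thm:criterion} decides whether $S/\m J$ is nearly Gorenstein for an arbitrary $\m$-primary Gorenstein ideal $J\subseteq\m^2$. The formulas of \cite{GHHM,MiyashitaMonomial} compute canonical traces of Artinian monomial rings, whereas our results need no grading.

For graded ideals of height at least two in characteristic zero, Miyashita~\cite[Theorem~B]{Miyashita} proved that $\tau(I^k)\subseteq\m^{k-1}$ when $S/I^k$ is Cohen--Macaulay. His argument uses derivations and the grading. Our third result needs neither. It loses more in the exponent, but it applies to products and bounds the trace in terms of $I$ itself.

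\begin{maintheorem}\label{thm:bound}
Let $n\geq2$ and let $I,J$ be $\m$-primary ideals with $J\subseteq\overline{I^{n-1}}$. Then $\tau(I^rJ)\subseteq\overline{I^r}$ for all $r\geq1$. In particular, $\tau(I^k)\subseteq\overline{I^{k-n+1}}$ for all $k\geq n$.
\end{maintheorem}

By Theorem~\ref{thm:exact}, the ideal $\overline{I^r}$ cannot be replaced by a smaller integrally closed ideal when $n\geq3$. We do not settle the ramified case of Huneke's theorem in general, and we do not decide whether a product of three ideals can define a nearly Gorenstein ring. Questions~\ref{question:ramified} and~\ref{question:three} record these problems.

\section{Products and the Gorenstein property}\label{sec:gorenstein}

This section contains the proof of Theorem~\ref{thm:gorenstein}. We begin with the positivity theorem on which it depends.

Let $T$ be a regular local ring of dimension $d\geq2$, and let $L,M$ be $T$-modules of finite length. The alternating sum of the lengths of all $\Tor_i^T(L,M)$ is zero, by additivity and the Koszul complex. Hence
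\[
\chi_2^T(L,M):=\sum_{i\geq2}(-1)^i\ell\bigl(\Tor_i^T(L,M)\bigr)=\ell\bigl(\Tor_1^T(L,M)\bigr)-\ell(L\otimes_TM).
\]
For an ideal $\fa$ of finite colength, this reads
\begin{equation}\label{eq:chi}
\chi_2^T(T/\fa,M)=\ell(\fa\otimes_TM)-\ell(M).
\end{equation}
If $T$ is unramified, then $\chi_2^T(L,M)\geq0$, with equality only if $\Tor_i^T(L,M)=0$ for all $i\geq2$ (see \cite{Lichtenbaum,Hochster}). When $L$ and $M$ are nonzero, $\Tor_d^T(L,M)\neq0$, since the last map in the minimal resolution of $L$ vanishes on the socle of $M$. Therefore
\begin{equation}\label{eq:positive}
\chi_2^T(L,M)>0\quad\text{if $L,M\neq0$ and either $T$ is unramified or $d=2$.}
\end{equation}

The case $h=0$ of the next lemma, combined with \eqref{eq:positive}, recovers Huneke's theorem for $\m$-primary ideals.

\begin{lemma}\label{lem:cut}
Let $I,J$ be $\m$-primary ideals such that $R=S/IJ$ is Gorenstein. Let $h\in\m$ and $N=S/(I+hS)$. Then $\ell(J\otimes_SN)\leq\ell(N)$.
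\end{lemma}

\begin{proof}
The ideal $X=J/IJ$ of $R$ is annihilated by $I$, and $J\otimes_SN=X/hX$. The kernel and cokernel of multiplication by $h$ on $X$ have the same length. Thus
\[
\ell(J\otimes_SN)=\ell(0:_Xh)\leq\ell\bigl(0:_R(I+hS)\bigr)=\ell(N),
\]
where the last equality is Matlis duality over the Gorenstein ring $R$.
\end{proof}

It therefore suffices to prove the opposite strict inequality for modules supported on one hypersurface of our choice. A hypersurface along which $S$ is totally ramified over an unramified ring has this property.

\begin{proposition}\label{prop:cover}
Let $n\geq2$. Suppose that $S\cong T[X]/(F)$, where $T$ is an unramified regular local ring and $F$ is monic of degree $e$, and let $x\in S$ be the image of $X$. Suppose that $h\in\m$ satisfies $F\equiv(X-x)^e$ modulo $hS[X]$. Then $\ell(J\otimes_SN)>\ell(N)$ for every $\m$-primary ideal $J$ and every nonzero $S/hS$-module $N$ of finite length.
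\end{proposition}

\begin{proof}
Let $N'=S\otimes_TN$, with $S$ acting on the first factor. Since $hN=0$, we have
\[
N'\cong N[X]/FN[X]=N[X]/(X-x)^eN[X],
\]
where $S$ acts through $T$ and $X$, and $x$ denotes the given operator on $N$. The powers of $X-x$ define a filtration of $N'$ by $S$-submodules. Its $e$ factors are isomorphic to $N[X]/(X-x)N[X]$, which is $N$ with its original $S$-module structure. Hence $\ell(N')=e\,\ell(N)$, and right exactness gives $\ell(J\otimes_SN')\leq e\,\ell(J\otimes_SN)$. By \eqref{eq:chi},
\[
\chi_2^S(S/J,N')\leq e\,\chi_2^S(S/J,N).
\]

Since $S$ is free over $T$, we have $\Tor_i^S(S/J,N')\cong\Tor_i^T(S/J,N)$ for all $i$. Lengths over $S$ and over $T$ differ by a constant positive factor, and $\dim T=n$. So the left side is positive by \eqref{eq:positive}, and the assertion follows from \eqref{eq:chi}.
\end{proof}

\begin{theorem}\label{thm:artinian}
Let $n\geq2$ and let $I,J$ be $\m$-primary ideals. Then $S/IJ$ is not Gorenstein in each of the following cases:
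\begin{enumerate}
\item\label{case:cube} $S$ contains a field or $p\notin\m^3$;
\item\label{case:cyclic} the completion of $S$ is $T[X]/(X^e-a)$, where $(T,\m_T)$ is an unramified regular local ring and $a\in\m_T$;
\item\label{case:component} $p>0$ and $p\in hS$ for some $h\in\m\setminus\m^2$;
\item\label{case:three} $n\leq3$;
\item\label{case:linear} $I\not\subseteq\m^2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that $S/IJ$ is Gorenstein. We may assume that $S$ is complete. If $S$ is unramified or $n=2$, then Lemma~\ref{lem:cut} with $h=0$ contradicts \eqref{eq:chi} and \eqref{eq:positive}. So let $n\geq3$, let $S$ have mixed characteristic, and let $p\in\m^2$.

For \textup{(\ref{case:cube})}, replace $S$ by the completion of $S[t]_{\m S[t]}$, so that $\kk$ is infinite. Let $W\subseteq S$ be a Cohen ring. The initial form of $p$ is a nonzero quadratic form. We can therefore choose a regular system of parameters $x,x_2,\ldots,x_n$ such that $p$ has order two in the discrete valuation ring $S/(x_2,\ldots,x_n)$. Then $p,x_2,\ldots,x_n$ is a system of parameters with quotient $\kk[x]/(x^2)$. Hence $S$ is free with basis $1,x$ over the unramified ring $T=W[[x_2,\ldots,x_n]]$. Thus $S\cong T[X]/(F)$, where $F=X^2+aX+b$ and $a,b$ are nonunits of $T$. Set $h=2x+a\in\m$. In $S[X]$ we have
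\[
F=(X-x)(X-x+h).
\]
Proposition~\ref{prop:cover}, applied to $N=S/(I+hS)$, contradicts Lemma~\ref{lem:cut}.

For \textup{(\ref{case:cyclic})}, let $h=x$ be the image of $X$. Then $h\in\m$, and $X^e-a=X^e-x^e\equiv(X-x)^e$ modulo $h$. The same contradiction follows.

For \textup{(\ref{case:component})} take the given $h$, and for \textup{(\ref{case:three})} take any $h\in\m\setminus\m^2$. The ring $T=S/hS$ is regular of dimension at least two, and it contains a field or has dimension two. For $N=S/(I+hS)$, the module $J\otimes_SN$ maps onto $JT\otimes_TN$. The latter has length greater than $\ell(N)$ by \eqref{eq:chi} and \eqref{eq:positive}, contrary to Lemma~\ref{lem:cut}.

For \textup{(\ref{case:linear})}, choose a regular system of parameters $x_1,\ldots,x_n$ with $x_1\in I$, and write $S=Q/(f)$ with $Q=W[[x_1,\ldots,x_n]]$ and $W$ a Cohen ring. Let $N=S/(J+x_1S)$. Lemma~\ref{lem:cut}, with the two ideals interchanged, gives $\ell(I\otimes_SN)\leq\ell(N)$.

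Let $T=W[[x_2,\ldots,x_n]]$, which is unramified of dimension $n$. The preimage of $I$ in $Q$ has the form $\mathfrak I=\fa\oplus x_1Q$, where $\fa\subsetneq T$ is an ideal of finite colength. Then $\mathfrak I/x_1\mathfrak I\cong\fa\oplus T/\fa$ as modules over $Q/x_1Q\cong T$. Since $x_1N=0$, we get
\[
\mathfrak I\otimes_QN\cong(\fa\otimes_TN)\oplus N/IN.
\]
The module $I\otimes_SN$ is the cokernel of the map $N\to\mathfrak I\otimes_QN$ given by $u\mapsto f\otimes u$. This map vanishes on $IN$, because $f\otimes gu=g\otimes fu=0$ for $g\in\mathfrak I$. Hence $\ell(I\otimes_SN)\geq\ell(\fa\otimes_TN)>\ell(N)$ by \eqref{eq:chi} and \eqref{eq:positive}, a contradiction.
\end{proof}

Case \textup{(\ref{case:three})} also follows from \cite{LV}. The reduction to dimension zero below is a variant of the one in \cite[Theorem~2.1]{Miyashita}.

\begin{proof}[Proof of Theorem~\ref{thm:gorenstein}]
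Suppose that $K=IJ$ with $I,J$ proper. Both factors have height at least two. Let $\p$ be a prime minimal over $I+J$. Either $S_\p$ contains a field, or $p\notin\p^3S_\p$, since $\p^{(3)}\subseteq\m^3$ by \cite[(38.3)]{Nagata}. We may therefore localize at $\p$ and assume that $I+J$ is $\m$-primary.

Suppose that $\dim S/K>0$. Then $S/K$ has positive depth, so its finite length submodule $(I\cap J)/IJ\cong\Tor_1^S(S/I,S/J)$ is zero. By rigidity \cite[Corollary~1]{Lichtenbaum}, all higher Tor modules of $S/I$ and $S/J$ vanish. Thus $K\cong I\otimes_SJ$ is minimally resolved by the tensor product of the minimal resolutions of $I$ and $J$. Since $S/K$ is Cohen--Macaulay,
\[
\pd S/I+\pd S/J-1=\pd S/K=\hgt K\leq\hgt I\leq\pd S/I.
\]
This gives $\hgt J\leq\pd S/J\leq1$, which is false. So $S/K$ is Artinian, hence Gorenstein, and $n\geq2$. This contradicts Theorem~\ref{thm:artinian}\textup{(\ref{case:cube})}.
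\end{proof}

\begin{question}\label{question:ramified}
Can $S/IJ$ be Gorenstein for $\m$-primary ideals $I,J$ when $n\geq2$? By Theorem~\ref{thm:artinian}, an example must have mixed characteristic, $n\geq4$, $p\in\m^3$ and $I+J\subseteq\m^2$.
\end{question}

\section{Products and canonical trace ideals}\label{sec:products}

We now turn to Theorem~\ref{thm:exact}. Let $E$ be the injective hull of $\kk$ and let $(-)^\vee=\Hom_S(-,E)$. For an $\m$-primary ideal $K$, we identify $\omega_{S/K}=(S/K)^\vee$ with $0:_EK$. If $X$ has finite length, then the $S$-dual of a minimal resolution of $X^\vee$ resolves $X$. This gives isomorphisms
\begin{equation}\label{eq:duality}
\Ext^i_S(X^\vee,-)\cong\Tor^S_{n-i}(X,-),
\end{equation}
compatible up to sign with connecting homomorphisms. An ideal $J$ is called \emph{Gorenstein} if $S/J$ is Gorenstein.

\begin{lemma}\label{lem:lower}
Let $n\geq2$, let $I,J$ be $\m$-primary ideals with $J$ Gorenstein, and set $X=J/IJ$. If the natural map $\Tor^S_{n-2}(X,J)\to\Tor^S_{n-2}(X,X)$ is zero, then $I\subseteq\tau(IJ)$.
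\end{lemma}

\begin{proof}
Let $R=S/IJ$ and $A=S/J$. The connecting map $\Tor_{n-1}^S(X,A)\to\Tor_{n-2}^S(X,X)$ of the sequence $0\to X\to R\xrightarrow{\pi}A\to0$ factors through $\Tor_{n-2}^S(X,J)$, so it is zero. By \eqref{eq:duality}, the map $\pi_*\colon\Ext^1_S(X^\vee,R)\to\Ext^1_S(X^\vee,A)$ is surjective.

Since $A^\vee\cong A$, the Matlis dual of the same sequence is an extension $0\to A\to\omega_R\to X^\vee\to0$. Write its class as $\pi_*(\eta)$. For $g\in I$, let $\mu\colon A\to R$ send $1$ to $g$. Then $\mu\pi$ is multiplication by $g$, so $\mu_*\pi_*(\eta)=g\eta$. This is zero because $g$ annihilates $X^\vee$. Thus $\mu$ extends to a map $\omega_R\to R$, and $g\in\tau(IJ)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Write $\q=(y_1,\ldots,y_n)$ and $J=(f_1,\ldots,f_n)$, with $f_j=\sum_ia_{ij}y_i$ and $a_{ij}\in I$. Let $a=(a_{ij})$, $B=S/I$ and $R=S/IJ$. Since $J\subseteq I$, the module $J/IJ$ is free over $B$ on the classes of the $f_j$.

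We first show $I\subseteq\tau(IJ)$. Let $\lambda_l\colon J\to S/\q$ be the map with $\lambda_l(f_j)=\delta_{jl}$. It is well defined because $J\subseteq\q$. The $n$ coordinates of $J\to J/IJ\cong B^n$ factor through the $\lambda_l$. By Lemma~\ref{lem:lower}, it suffices to show that each $\Tor^S_{n-2}(B,\lambda_l)$ is zero.

The Koszul complex $C_\bullet(\mathbf y)$ resolves $S/\q$, and the shifted truncation $C_{\bullet+1}(\mathbf f)$ resolves $J$. Contraction $\iota_l$ with the $l$th dual basis vector anticommutes with the differential of $C_\bullet(\mathbf f)$. Therefore $\lambda_l$ lifts to the chain map
\[
(-1)^i\,{\textstyle\bigwedge^i}a\circ\iota_l\colon C_{i+1}(\mathbf f)\longrightarrow C_i(\mathbf y).
\]
Its entries lie in $I^i$. For $i=n-2\geq1$ it vanishes after tensoring with $B$, as required.

For the reverse inclusion, we claim that
\begin{equation}\label{eq:colon}
I\,(J:I)\subseteq IJ.
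\end{equation}
We have $J:\q=J+(\det a)$ and $J:\det a=\q$ by \cite[Corollary~2.3.10]{BH}. So an element of $J:I$ is congruent modulo $J$ to $w\det a$ for some $w$ with $Iw\subseteq\q$. Cramer's rule gives $\q\det a\subseteq I^{n-1}J$, and \eqref{eq:colon} follows.

Let $G$ generate $\omega_{S/J}\subseteq\omega_R$, so that $\omega_B=(J:I)G$. Consider any map $\psi\colon\omega_R\to R$. The element $\psi(G)$ annihilates the faithful $B$-module $J/IJ$, so it lies in $IR$. By \eqref{eq:colon}, $\psi(\omega_B)=0$. Now let $\varphi\colon\omega_R\to R$ be arbitrary. Its Matlis dual $\varphi^\vee$ is again a map $\omega_R\to R$, and the dual of the composite $\omega_R\xrightarrow{\varphi}R\to B$ is the restriction of $\varphi^\vee$ to $\omega_B$. Hence this composite is zero, and $\tau(IJ)\subseteq I$.

The last assertion is the case $I=\q=\m$.
\end{proof}

For any $I$, one may take $J=(y_1^2,\ldots,y_n^2)$. The hypothesis $n\geq3$ is needed: if $\m=(x,y)$, then $\m(x^2,y^2)=\m^3$, which does not define a nearly Gorenstein ring by Corollary~\ref{cor:powers} below.

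When $I=\m$, the condition in Lemma~\ref{lem:lower} is also necessary.

\begin{theorem}\label{thm:criterion}
Let $n\geq2$ and let $J\subseteq\m^2$ be an $\m$-primary Gorenstein ideal. Then $S/\m J$ is nearly Gorenstein if and only if the natural map
\[
\nu\colon\Tor^S_{n-2}(\kk,J)\longrightarrow\Tor^S_{n-2}(\kk,J/\m J)
\]
is zero. In either case, the type of $S/\m J$ is one more than the minimal number of generators of $J$.
\end{theorem}

\begin{proof}
If $\nu=0$, then Lemma~\ref{lem:lower} applies with $I=\m$.

For the rest, let $R=S/\m J$, $A=S/J$, $X=J/\m J$ and $\m=(x_1,\ldots,x_n)$, and let $G$ generate $\omega_A$. Call $s=(s_1,\ldots,s_n)\in S^n$ a \emph{cocycle} if $x_js_k-x_ks_j\in J$ for all $j,k$. Cocycles represent the classes in $\Ext^1_S(\kk,A)$ computed by the Koszul complex. By \eqref{eq:duality}, $\nu$ is the connecting map $\Ext^1_S(\kk,A)\to\Ext^2_S(\kk,X)$. So $\nu=0$ if and only if the elements
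\[
\delta_{jk}(s)=x_js_k-x_ks_j+\m J\in X
\]
vanish for every cocycle $s$.

Every cocycle has entries in $\m$. Indeed, if $s_j$ were a unit, then $\m=(x_j)+J$, which is impossible since $J\subseteq\m^2$ and $n\geq2$. As $\m\omega_R\subseteq\omega_A$, each $G'\in\omega_R$ determines a cocycle $s$ with
\begin{equation}\label{eq:cocycle}
x_jG'=s_jG\qquad(1\leq j\leq n).
\end{equation}
Conversely, for each cocycle $s$ there is $G'\in E$ satisfying \eqref{eq:cocycle}, since $\Ext^1_S(\kk,E)=0$. Such a $G'$ is annihilated by $\m J$, so it lies in $\omega_R$.

If $w\in J:\m$, then $x_jwG'=ws_jG=0$ for all $G'\in\omega_R$ and all $j$. Since $\omega_R$ is a faithful $R$-module,
\begin{equation}\label{eq:socle}
\m\,(J:\m)=\m J.
\end{equation}
Thus the socle of $R$ is $(J:\m)/\m J$, which proves the assertion on the type.

Let $\varphi\colon\omega_R\to R$ be a homomorphism and let $c\in S$ represent $\varphi(G)$. Then $cJ\subseteq\m J$, so $c=\sum_jc_jx_j\in\m$. If $G'$ and $s$ satisfy \eqref{eq:cocycle} and $u\in S$ represents $\varphi(G')$, then
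\begin{equation}\label{eq:image}
x_ku\equiv s_kc\pmod{\m J}\qquad(1\leq k\leq n).
\end{equation}
We draw two conclusions.

First, $u\in\m$. Since $\m J\subseteq\m^3$, the linear parts satisfy $\bar x_k\bar u=\bar s_k\bar c$ in the polynomial ring $\operatorname{gr}_\m S$. If $\bar u\neq0$, then $\bar c$ divides $\bar x_k\bar u$ for every $k$, so $\bar u$ is a scalar multiple of $\bar c$. Hence the image of $\tau(\m J)$ in $\m/\m^2$ is spanned by the elements $\bar c$, as $\varphi$ varies.

Second, put $w=u-\sum_jc_js_j$. By \eqref{eq:image}, the following holds in $R$:
\[
\sum_jc_j\delta_{jk}(s)=cs_k-x_k\sum_jc_js_j=x_kw.
\]
The left side lies in $X$, so $w\in J:\m$. By \eqref{eq:socle}, $\sum_jc_j\delta_{jk}(s)=0$ for every $k$ and every cocycle $s$.

If $R$ is nearly Gorenstein, the first conclusion shows that the residues of the vectors $(c_1,\ldots,c_n)$ span $\kk^n$. The second then gives $\delta_{jk}(s)=0$ for all $j,k,s$, that is, $\nu=0$.
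\end{proof}

In the graded case, the criterion can often be read from the degrees of the generators.

\begin{corollary}\label{cor:graded}
Let $J\subseteq(x_1,\ldots,x_n)^2$ be a graded ideal of the standard graded ring $\kk[x_1,\ldots,x_n]$, where $n\geq2$. Suppose that $J$ defines an Artinian Gorenstein ring of socle degree $\sigma$ and has minimal generators of degrees $d_1,\ldots,d_m$. If $d_i+d_j\neq\sigma+2$ for all $i\leq j$, then $(x_1,\ldots,x_n)J$ defines a nearly Gorenstein ring.
\end{corollary}

\begin{proof}
The map $\nu$ preserves degrees. By the self-duality of the resolution, its source lies in the degrees $\sigma+n-d_i$. Its target lies in the degrees $d_j+n-2$.
\end{proof}

\begin{example}\label{ex:substitution}
Let $n\geq3$ and let $J_0\subsetneq\kk[x_1,\ldots,x_n]$ be any graded ideal with Artinian Gorenstein quotient. Choose $e\geq2$ not dividing $n-2$, and obtain $J$ from $J_0$ by the substitution $x_i\mapsto x_i^e$. The substitution is flat, so $J$ is Gorenstein, and $e$ divides $\sigma+n$ and every $d_i$. Hence $d_i+d_j\neq\sigma+2$, and $(x_1,\ldots,x_n)J$ defines a nearly Gorenstein ring. Gorenstein ideals in three variables can have arbitrarily many generators. So nearly Gorenstein rings defined by products have unbounded type already in embedding dimension three.
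\end{example}

\section{Powers and canonical trace ideals}\label{sec:powers}

It remains to prove Theorem~\ref{thm:bound}. Following \cite[proof of Theorem~B]{Miyashita}, we restrict the canonical module to a regular curve. A flat base change lets us treat every Rees valuation in this way, and Lipman's form of the Brian\c{c}on--Skoda theorem takes the place of derivations.

\begin{lemma}\label{lem:curve}
Let $K$ be $\m$-primary and let $P$ be an ideal such that $S/P$ is a discrete valuation ring. If an ideal $\mathfrak b$ annihilates $(K:P)/K$, then $\mathfrak b\,\tau(K)\subseteq K+P$.
\end{lemma}

\begin{proof}
Let $R=S/K$. The Matlis dual of $(K:P)/K$ is $\omega_R/P\omega_R$, so $\mathfrak b\,\omega_R\subseteq P\omega_R$. Thus $\mathfrak b\,\varphi(\omega_R)\subseteq PR$ for every $\varphi\colon\omega_R\to R$.
\end{proof}

\begin{lemma}\label{lem:basechange}
Let $n\geq2$ and let $K,\fa$ be $\m$-primary ideals. Suppose that $\tau(KS')\subseteq\fa S'+P$ whenever $S\to S'$ is a flat local map to an $n$-dimensional regular local ring with infinite residue field and $S'/P$ is a discrete valuation ring. Then $\tau(K)\subseteq\overline{\fa}$.
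\end{lemma}

\begin{proof}
It suffices to show $\tau(K)\subseteq\fa V$ for each Rees valuation ring $V$ of $\fa$. Such a ring dominates $S$ and is essentially of finite type over $S$, and its residue field has transcendence degree $n-1\geq1$ over $\kk$ (see \cite[Chapters~9 and~10]{HS}). Write $V=U/\mathfrak P$, where $U$ is a localization of a polynomial ring over $S$ at a prime lying over $\m$. Let $e=\dim U/\m U$, so that $\dim U=n+e$.

Since $U$ and $V$ are regular, $\mathfrak P$ is generated by $n+e-1$ members of a regular system of parameters of $U$. As $\m V\neq0$, the image of $\mathfrak P$ in $U/\m U$ has finite colength. The residue field of $U$ is infinite. Hence $e$ general linear combinations $w_1,\ldots,w_e$ of these generators form both a system of parameters of $U/\m U$ and part of a regular system of parameters of $U$.

The ring $S'=U/(w_1,\ldots,w_e)$ is regular of dimension $n$, and $S'/\m S'$ is Artinian. Thus $S\to S'$ is flat by \cite[Theorem~23.1]{Matsumura}, and its closed fiber is a complete intersection. The canonical module of $S/K$ therefore extends to that of $S'/KS'$ (see \cite[Theorem~3.3.14]{BH}), and $\tau(K)S'\subseteq\tau(KS')$. Now apply the hypothesis to $P=\mathfrak PS'$, for which $S'/P=V$.
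\end{proof}

\begin{lemma}\label{lem:skoda}
Let $n\geq2$, let $\kk$ be infinite, and let $I$ be $\m$-primary. Then $\overline{I^{r+n-1}}:y\subseteq I^r$ for all $y\in\m\setminus\m^2$ and $r\geq1$.
\end{lemma}

\begin{proof}
The \emph{adjoint} of an ideal $\fa$ consists of the $u\in S$ such that $v(u)\geq v(\fa)-v(\mathcal J_{V/S})$ for every prime divisor $v$ of $S$. Here $V$ is the valuation ring of $v$ and $\mathcal J_{V/S}$ is the Jacobian ideal. Lipman~\cite[Theorem~1.4.1]{Lipman} proved that if $\q$ has $n$ generators, then the adjoint of $\q^{r+n-1}$ is contained in $\q^r$. Take for $\q$ a minimal reduction of $I$. A prime divisor not centered on $\m$ has $v(\q)=0$ and imposes no condition. So it is enough to show that $v(y)\leq v(\mathcal J_{V/S})$ when $v$ is centered on $\m$.

By \cite[Proposition~3]{Abhyankar}, the local quadratic transforms along $v$ form a finite chain $S=S_0\subset S_1\subset\cdots\subset S_t=V$ of regular local rings $(S_i,\m_i)$, with $\dim S_i\geq2$ for $i<t$. We have $\mathcal J_{S_{i+1}/S_i}=\m_i^{\dim S_i-1}S_{i+1}$, and Jacobian ideals are multiplicative along the chain (see \cite[Section~1]{LS}). Hence $v(\mathcal J_{V/S})\geq\sum_{i<t}v(\m_i)$.

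Let $e_i$ generate $\m_iS_{i+1}$. Put $y_0=y$. Let $y_{i+1}=y_i/e_i$ if $y_i\in\m_i$, and $y_{i+1}=y_i$ otherwise. The ring $S_{i+1}/(e_i)$ is a localization of a polynomial ring over a field. If $y_i\in\m_i\setminus\m_i^2$, then $y_{i+1}$ maps to a nonzero polynomial of degree at most one. So $y_{i+1}\notin\m_{i+1}^2+(e_i)$. By induction every $y_i$ lies outside $\m_i^2$, and $y_t$ is a unit because $\m_t=(e_{t-1})$. Therefore $v(y)\leq\sum_{i<t}v(\m_i)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
Let $K=I^rJ$. The hypotheses are preserved by the base changes in Lemma~\ref{lem:basechange}. So we may assume that $\kk$ is infinite, and we must show that $\tau(K)\subseteq I^r+P$ whenever $D=S/P$ is a discrete valuation ring.

Since $n\geq2$, the ideal $P$ contains an element $y\notin\m^2$. As $K\subseteq\overline{I^{r+n-1}}$, Lemma~\ref{lem:skoda} gives $K:P\subseteq I^r$. Hence $J$ annihilates $(K:P)/K$, and Lemma~\ref{lem:curve} gives $J\tau(K)D\subseteq JI^rD$. The ideal $JD$ is nonzero and principal, so $\tau(K)D\subseteq I^rD$. For the last assertion take $J=I^{n-1}$.
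\end{proof}

\begin{corollary}\label{cor:powers}
Let $I\subsetneq S$ be an ideal of height $h\geq2$, let $k\geq h$, and suppose that $S/I^k$ is Cohen--Macaulay. Then $\tau(I^k)\subseteq\m^{k-h+1}$. If $S/I^k$ is nearly Gorenstein, then $I=\m$ and $k=n=2$.
\end{corollary}

\begin{proof}
Let $\p\supseteq I$ be a prime of height $h$. The canonical trace commutes with localization. Theorem~\ref{thm:bound} over $S_\p$ and \cite[(38.3)]{Nagata} give $\tau(I^k)\subseteq\p^{(k-h+1)}\subseteq\m^{k-h+1}$.

If $\tau(I^k)\supseteq\m$, then $\p=\m$ and $k=h=n$. Theorem~\ref{thm:bound} gives $\overline I=\m$, so $I=\m$. Let $P$ be generated by $n-1$ members of a regular system of parameters. Then $\m^k:P=\m^{k-1}$, so Lemma~\ref{lem:curve} gives $\tau(\m^k)\subseteq\m^{k-1}+P$. This forces $k=2$.
\end{proof}

\begin{corollary}\label{cor:nested}
Let $n\geq2$ and let $I_1,\ldots,I_k$ be $\m$-primary ideals with $\overline{I_1}\subseteq\cdots\subseteq\overline{I_k}$. If $k\geq n+1$, then $S/I_1\cdots I_k$ is not nearly Gorenstein.
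\end{corollary}

\begin{proof}
Let $K=I_1\cdots I_k$ and suppose that $\tau(K)\supseteq\m$. Since $I_1\cdots I_{k-2}\subseteq\overline{I_{k-1}^{\,n-1}}$, Theorem~\ref{thm:bound} gives $\tau(K)\subseteq\overline{I_{k-1}}$. Hence $I_{k-1}=I_k=\m$. Applying the theorem again with $I=\m$, $r=2$ and $J=I_1\cdots I_{k-2}$ gives $\tau(K)\subseteq\m^2$, a contradiction.
\end{proof}

In dimension two, the factors need not be comparable. The colon computation below extends the one for powers in \cite[Theorem~3.7]{Maleki}.

\begin{proposition}\label{prop:plane}
Let $n=2$, let $k\geq2$, and let $I_1,\ldots,I_k$ be $\m$-primary ideals. Then $\tau(I_1\cdots I_k)$ is contained in the integral closure of $\fa=\sum_j\prod_{i\neq j}I_i$, and hence in $\m^{k-1}$.
\end{proposition}

\begin{proof}
Let $K=I_1\cdots I_k$. By Lemma~\ref{lem:basechange}, it suffices to show $\tau(K)\subseteq\fa+(y)$ whenever $\m=(y,z)$. Write $I_j+(y)=(y,z^{a_j})$ and choose $f_j\in I_j$ with $f_j\equiv z^{a_j}$ modulo $y$. Then $I_j=(f_j)+y(I_j:y)$, so
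\[
K=(f_1\cdots f_k)+yL,\qquad\text{where }L=\sum_j(I_j:y)\prod_{i\neq j}I_i.
\]
The prime element $y$ does not divide $f_1\cdots f_k$, so $K:y=K+L$. Since $z^{a_j}(I_j:y)\subseteq I_j$, the module $(K:y)/K$ is annihilated by $z^a$ with $a=\max_ja_j$. Lemma~\ref{lem:curve} gives $\tau(K)\subseteq(y,z^{a_1+\cdots+a_k-a})=\fa+(y)$.
\end{proof}

Theorem~\ref{thm:exact} yields products of $k$ ideals whose canonical trace is exactly $\m^{k-1}$, for every $k\geq2$ and $n\geq3$. We do not know whether the trace of such a product can be larger.

\begin{question}\label{question:three}
Let $n\geq3$ and let $I_1,\ldots,I_k$ be $\m$-primary ideals. Is $\tau(I_1\cdots I_k)\subseteq\m^{k-1}$? In particular, can a product of three $\m$-primary ideals define a nearly Gorenstein ring?
\end{question}

\end{document}
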